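\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newenvironment{pf}{\noindent\emph{Proof:} }{\hfill$\Box$\medskip}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\title{A Short Determination of the Ocneanu Cells \\ for the $SU(3)$ $\mathcal{ADE}$ Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Evans and Pugh which determines the Ocneanu cells on the $SU(3)$ $\mathcal{ADE}$ graphs other than $\cE_4^{(12)}$. The quartic equations are reduced to the unitarity of $1\times1$ and $2\times2$ blocks. The moduli of the cells are then governed by three local rules, and their phases by one sign for each octahedron in the graph. The symmetry assumptions previously made for $\cD^{(3k)}$, $\cD^{(n)\ast}$ and $\cE_1^{(12)}$ turn out to be unnecessary.
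\end{abstract}

\section{Introduction}

The $SU(3)$ modular invariants, classified by Gannon \cite{G}, are accompanied by graphs which di Francesco and Zuber \cite{DZ} proposed as analogues of the $ADE$ diagrams. To build a lattice model or a subfactor from such a graph one needs a complex number on each triangle. These numbers, the cells of Ocneanu \cite{O}, must satisfy quadratic and quartic equations which express Kuperberg's relations for $A_2$ webs \cite{K}.

Ocneanu announced that the cells exist. Evans and Pugh \cite{EP} determined them on all the graphs except $\cE_4^{(12)}$, imposing an orbifold or symmetry condition for $\cD^{(3k)}$, $\cD^{(n)\ast}$ and $\cE_1^{(12)}$. For each graph they solve a selection of the equations, collect relations among the phases, and construct a gauge transformation edge by edge. Coquereaux, Isasi and Schieber \cite{CIS} solved the equations independently for the $\cA$ graphs and three exceptional graphs. Cell systems for $SU(N)$ are developed in \cite{CE}, and the corresponding module categories are classified non-constructively, for $N\le7$, in \cite{EG}.

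We prove the theorem of \cite{EP} directly from the definition, with no additional conditions. We find explicit cells and show that, up to equivalence, there is
\begin{itemize}
\item exactly one cell system on $\cA^{(n)}$, on $\cD^{(n)}$ for $3\nmid n$, on $\cA^{(n)\ast}$ and $\cD^{(n)\ast}$ for odd $n$, and on $\cE^{(8)}$, $\cE^{(8)\ast}$, $\cE_5^{(12)}$ and $\cE^{(24)}$;
\item exactly two on $\cD^{(3k)}$, on $\cA^{(n)\ast}$ and $\cD^{(n)\ast}$ for even $n$, and on $\cE_1^{(12)}$ and $\cE_2^{(12)}$.
\end{itemize}

Two observations shorten the proof. First, the most degenerate quartic equations follow from the others, and what is left says that certain small matrices are unitary. Second, the graphs without multiple edges are, after passing to a triple cover if necessary, chains or rings of octahedra with triangles attached. One piece of linear algebra then settles the phases on all of them, and shows that the quadratic equations leave at most one real parameter for each octahedron. Each exceptional graph still needs a finite check, but this is a short table which can be verified by hand.

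Several ingredients are borrowed. Reading the quartic equations as unitarity is a form of Ocneanu's biunitarity. Our rhombus rule and octahedral signs occur, as individual equations, in \cite{EP}. The orbifold construction goes back to \cite{FG,EK}, and its cube roots of unity are placed as in \cite{EP}. The Hecke weights for $\cA^{(n)}$ and $\cA^{(n)\ast}$ are those of Wenzl \cite{W} and of Behrend and Evans \cite{BE}. Our tables are the cells of \cite{EP} in a different normalisation, apart from misprints noted in Sections \ref{sec:A} and \ref{sec:E5}. Only definitions, graphs and Perron--Frobenius weights are assumed from these sources.

Sections \ref{sec:graphs} and \ref{sec:cells} fix notation and reduce the equations, Section \ref{sec:comp} gives the method, and Sections \ref{sec:A}--\ref{sec:E24} apply it.

\section{$\mathcal{ADE}$ Graphs}\label{sec:graphs}

The graphs are $\cA^{(n)}$ and $\cD^{(n)}$ for $n\ge4$, $\cA^{(n)\ast}$ and $\cD^{(n)\ast}$ for $n\ge5$, and the six exceptional graphs listed above. (The graph $\cA^{(4)\ast}$ is $\cD^{(4)}$, a single loop.) Each is described in its own section. For Coxeter number $n$ and real $x$ put $[x]=\sin(\pi x/n)/\sin(\pi/n)$, so that
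$$[2][x]=[x-1]+[x+1],\qquad [x]^2-[y]^2=[x-y][x+y],\qquad [n-x]=[x].$$
Each graph has Perron--Frobenius weights $\phi_x>0$, whose sum over the edges leaving $x$, or over those entering $x$, is $[3]\phi_x$. An edge is \emph{simple} if no other edge has the same source and range.

The \emph{triple cover} $\widetilde\cG$ of a graph $\cG$ has vertices $(x,c)$ for $c\in\mathbb Z_3$, and an edge $(x,c)\to(y,c+1)$ for each edge $x\to y$. We call $c\mapsto c+1$ the \emph{shift}. The triple covers of $\cA^{(n)\ast}$ and $\cE^{(8)\ast}$ are $\cD^{(n)\ast}$ and $\cE^{(8)}$. For $3\nmid n$, that of $\cD^{(n)}$ is $\cA^{(n)}$.

\section{Ocneanu Cells}\label{sec:cells}

\begin{Def}[\cite{O,EP}]
A \textbf{cell system} is a cyclically invariant complex function $W(\alpha,\beta,\gamma)$ on closed paths of length three, with the following properties. For edges $\alpha,\alpha':a\to b$,
\begin{equation}\label{I}
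\sum_{\beta,\gamma}W(\alpha,\beta,\gamma)\overline{W(\alpha',\beta,\gamma)}=\delta_{\alpha\alpha'}[2]\phi_a\phi_b.
\end{equation}
For edges $\alpha_1:a\to b$, $\alpha_2:a'\to b$, $\alpha_3:a'\to b'$ and $\alpha_4:a\to b'$,
\begin{multline}\label{II}
\sum\phi_c^{-1}W(\alpha_1,\beta,\gamma)\overline{W(\alpha_2,\beta,\gamma')}W(\alpha_3,\beta',\gamma')\overline{W(\alpha_4,\beta',\gamma)}\\
=\delta_{\alpha_1\alpha_2}\delta_{\alpha_3\alpha_4}\phi_a\phi_b\phi_{b'}+\delta_{\alpha_1\alpha_4}\delta_{\alpha_2\alpha_3}\phi_a\phi_{a'}\phi_b,
\end{multline}
summed over vertices $c$ and edges $\beta:b\to c$, $\beta':b'\to c$, $\gamma:c\to a$, $\gamma':c\to a'$. Two cell systems are \textbf{equivalent} if they differ by a unitary change of basis in each set of parallel edges.
\end{Def}

For vertices $x,y$ define a matrix $T_{xy}$. Its rows are the pairs $\alpha:x\to b$, $\alpha':y\to b$, its columns are the pairs $\gamma:c\to x$, $\gamma':c\to y$, and its entries are
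$$(\phi_x\phi_y\phi_b\phi_c)^{-1/2}\sum_{\beta:b\to c}W(\alpha,\beta,\gamma)\overline{W(\alpha',\beta,\gamma')}.$$

\begin{Lemma}\label{lem:unitary}
Suppose that for each multiple edge $a\rightrightarrows b$, either $T_{aa}$ is square and only simple edges enter $a$, or $T_{bb}$ is square and only simple edges leave $b$. Then $W$ is a cell system if and only if (\ref{I}) holds and $T_{xy}$ is unitary for all $x\ne y$.
\end{Lemma}

\begin{pf}
Define vectors $u_x(\alpha,\alpha')=\delta_{\alpha\alpha'}\sqrt{\phi_b/\phi_x}$ and $v_x(\gamma,\gamma')=\delta_{\gamma\gamma'}\sqrt{\phi_c/\phi_x}$, indexed by the rows and columns of $T_{xx}$. Both have squared norm $[3]$. Divided by $\phi_a\phi_{a'}\sqrt{\phi_b\phi_{b'}}$, or by $\phi_b\phi_{b'}\sqrt{\phi_a\phi_{a'}}$, equation (\ref{II}) is the general entry of the first, or of the second, of the identities
\begin{equation}\label{TT}
T_{aa'}T_{aa'}^{\ast}=1+\delta_{aa'}u_au_a^{\ast},\qquad T_{bb'}^{\ast}T_{bb'}=1+\delta_{bb'}v_bv_b^{\ast}.
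\end{equation}
So the $T_{xy}$ with $x\neq y$ are unitary exactly when (\ref{II}) holds for $a\ne a'$ and for $b\ne b'$. Assume this and (\ref{I}). It remains to treat four parallel edges $a\to b$.

By (\ref{I}), $T_{aa}v_a=[2]u_a$ and $T_{aa}^{\ast}u_a=[2]v_a$. Since $[2]^2=1+[3]$, the matrices $T_{aa}T_{aa}^{\ast}$ and $1+u_au_a^{\ast}$ agree on $u_a$. If $\alpha$ is simple, they also agree in the off-diagonal entries of the row $(\alpha,\alpha)$, and therefore in its diagonal entry. This deals with simple edges.

For a multiple edge, suppose that $T_{aa}$ is square and only simple edges enter $a$; the other case is symmetric. What we have proved gives $T_{aa}^{\ast}T_{aa}=1+v_av_a^{\ast}$. Thus $T_{aa}$ maps $v_a^{\perp}$ isometrically into $u_a^{\perp}$, and onto it by dimension. The first identity in (\ref{TT}) follows.
\end{pf}

\section{Computation of the cells}\label{sec:comp}

In this section $\cG$ is finite, has only simple edges, and is coloured by $\mathbb Z_3$ so that every edge raises the colour by one. We write a triangle $x\to y\to z\to x$ as $(x,y,z)$ or $xyz$.

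Two vertices $x\ne y$ are the \emph{tips of a rhombus} if they have exactly one common out-neighbour $b$ and one common in-neighbour $c$, and $b\to c$. They are \emph{opposite in an octahedron} $\{x,y\}\{b,b'\}\{c,c'\}$ if they have exactly two of each, and all four edges from $b,b'$ to $c,c'$ are present. A triangle lying in no octahedron is a \emph{flap}.

A \emph{cycle} is a real function on triangles whose sum over the triangles containing any given edge is zero. Each octahedron $O$ carries a cycle $\chi_O$, equal to $\pm1$ on its eight faces with opposite signs on adjacent faces.

\begin{Def}
The graph $\cG$ is \textbf{octahedral} if
\begin{itemize}
\item[(a)] two distinct vertices with a common in- or out-neighbour are always the tips of a rhombus or opposite in an octahedron;
\item[(b)] the $\chi_O$ span all cycles, and the octahedra can be ordered so that the $k$th has a face $f_k$ lying in no earlier one.
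\end{itemize}
\end{Def}

Given a function $w\ge0$ on triangles, the \emph{angle} of $xyz$ at $x$ is
$$h_{xyz}(x)=\frac{w(xyz)}{\phi_y\phi_z}.$$
The three angles of a triangle are proportional to the weights of its vertices, and any one of them determines $w$. Put $P_{xy}(b,c)=h_{xbc}(b)\,h_{ybc}(c)$. We call $w$ an \emph{angle system} if it obeys the following rules.
\begin{description}
\item[Edge rule.] The angles opposite any edge add up to $[2]$.
\item[Rhombus rule.] $P_{xy}=1$ when $x,y$ are the tips of a rhombus.
\item[Octahedron rule.] When $x,y$ are opposite in an octahedron, $P_{xy}=\left(\begin{smallmatrix}p&p'\\p'&p\end{smallmatrix}\right)$ with $p+p'=1$. We record this matrix as $\langle p,p'\rangle$.
\end{description}
The rules are unaffected by reversing all arrows.

\begin{Prop}\label{prop:main}
Let $\cG$ be octahedral.
\begin{itemize}
\item[(i)] If $W$ is a cell system then $|W|^2$ is an angle system.
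\item[(ii)] Each strictly positive angle system $w$ comes from exactly one equivalence class of cell systems. It is represented by $W=\pm\sqrt w$, with any choice of signs having an odd number of minus signs on every octahedron.
\item[(iii)] Suppose that $\cG=\widetilde{\mathcal H}$ and that the shift fixes each $f_k$. Then (i) and (ii) hold for cell systems on $\mathcal H$, with shift-invariant angle systems and signs on $\cG$.
\end{itemize}
\end{Prop}

\begin{pf}
For $w=|W|^2$, equation (\ref{I}) is the edge rule and $|T_{xy}(b,c)|^2=P_{xy}(b,c)$. Hence (i) follows from Lemma \ref{lem:unitary}.

Conversely, let $|W|^2=w$ be a positive angle system. The $1\times1$ blocks $T_{xy}$ are unitary. A $2\times2$ block is unitary exactly when $T_{11}T_{22}\overline{T_{12}T_{21}}<0$. For each of the three blocks of an octahedron $O$ this says
\begin{equation}\label{sign}
\sum_f\chi_O(f)\arg W(f)\equiv\pi\pmod{2\pi}.
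\end{equation}
So $W$ is a cell system if and only if (\ref{sign}) holds for all $O$. We can arrange this by choosing signs on $f_1,f_2,\ldots$ in turn.

Let $W$ and $e^{i\theta}W$ be two such systems, with $\theta$ real. By (\ref{sign}), each sum $\sum_f\chi_O(f)\theta(f)$ lies in $2\pi\mathbb Z$. Changing $\theta(f_1),\theta(f_2),\ldots$ by multiples of $2\pi$, we make all these sums zero. Then $\theta$ is orthogonal to every cycle. By linear algebra there is a real function $\mu$ on edges with $\theta(f)=\sum_{e\subset f}\mu(e)$, and $e^{i\mu}$ is the required equivalence.

For (iii), paths in $\mathcal H$ lift uniquely once an initial colour is chosen. So cell systems and equivalences on $\mathcal H$ are the same as shift-invariant ones on $\cG$. The signs and the corrections to $\theta$ above were supported on the $f_k$, so they preserve invariance. Finally, $\mu$ can be averaged over the shift.
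\end{pf}

A list of triangles \emph{peels} if each member has an edge lying in no other triangles except earlier members of the list. Every cycle vanishes on such a list. The octahedra form a \emph{chain} if consecutive ones meet in a face and the others are disjoint.

\begin{Lemma}\label{lem:chain}
Suppose that (a) holds, the flaps peel, and the octahedra form a chain. Then $\cG$ is octahedral. If moreover each octahedron has a face which lies in no other octahedron and forms a rhombus with a flap, then there is at most one angle system.
\end{Lemma}

\begin{pf}
A cycle vanishes on the flaps. The faces of the first octahedron $O$ which are not in the second are connected across edges lying in no other octahedron, so on these faces the cycle is a multiple of $\chi_O$. Subtract this multiple and continue along the chain. This proves (b).

By the edge rule, two angle systems differ by a cycle $\sum c_O\chi_O$. They agree on the flaps, hence by the rhombus rule on the given faces. So every $c_O$ is zero.
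\end{pf}

The angles also display the Boltzmann weights. On the paths $x\to b\to y$, where $y\to x$, the Hecke generator of \cite{EP} has entries $W(xb'y)\overline{W(xby)}/\phi_x\phi_y$. Its diagonal entries are the angles opposite $y\to x$, and for real cells the other entries are their geometric means, up to sign.

\section{$\cA$ graphs}\label{sec:A}

The vertices of $\cA^{(n)}$ are the pairs $(\lambda_1,\lambda_2)$ of non-negative integers with $\lambda_1+\lambda_2\le n-3$. Edges are the steps $(1,0)$, $(-1,1)$, $(0,-1)$. Three lattice lines pass through each vertex. We give them the \emph{levels} $\lambda_1+1$, $\lambda_2+1$, $\lambda_1+\lambda_2+2$, and then $\phi_\lambda=[\lambda_1+1][\lambda_2+1][\lambda_1+\lambda_2+2]/[2]$.

\begin{Thm}\label{thm:A}
Every cell system on $\cA^{(n)}$ is equivalent to the positive one with
$$W(xyz)^2=\frac{[2]\,\phi_x\phi_y\phi_z}{[\ell_1][\ell_2][\ell_3]},$$
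where $\ell_1,\ell_2,\ell_3$ are the levels of the sides of $xyz$. The same formula gives a cell system on $\cA^{(\infty)}$ when $[m]=(q^m-q^{-m})/(q-q^{-1})$ with $q\ge1$ real.
\end{Thm}

\begin{pf}
Condition (a) holds with no octahedra, and the triangles peel from the boundary inwards. So Lemma \ref{lem:chain} and Proposition \ref{prop:main} leave only the rules to be checked.

The angle at $x$ is $[\ell']/[\ell]$, where $\ell$ is the level of the opposite side and $\ell'=\ell\pm1$ is the level of the parallel line through $x$. The edge rule is therefore $[\ell-1]+[\ell+1]=[2][\ell]$; on the boundary the missing term is $[0]$ or $[n]$, which is zero. In a rhombus with triangles $xbc$ and $ybc$, the sides $xc$ and $yb$ are parallel. If their levels are $\ell$ and $\ell'$, then $h_{xbc}(b)=[\ell']/[\ell]$ and $h_{ybc}(c)=[\ell]/[\ell']$. For $\cA^{(\infty)}$ the same calculation verifies the conditions of Lemma \ref{lem:unitary}, which needs only local finiteness.
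\end{pf}

Explicitly, the triangles with vertices $(k+1,m)$, $(k,m+1)$ and third vertex $(k,m)$ or $(k+1,m+1)$ have
$$W^2=[k+1][k+2][m+1][m+2][j][j+1]/[2]^2,$$
with $j=k+m+2$ and $j=k+m+3$ respectively. In the arXiv version of \cite{EP}, $j$ is printed one too small.

\section{$\cD$ graphs}\label{sec:D}

The rotation $\sigma(\lambda_1,\lambda_2)=(n-3-\lambda_1-\lambda_2,\lambda_1)$ of $\cA^{(n)}$ preserves the weights and the cells above. If $3\nmid n$ it permutes the colours cyclically. Then $\cA^{(n)}$ is the triple cover of $\cD^{(n)}=\cA^{(n)}/\sigma$, and Proposition \ref{prop:main}(iii) gives the following.

\begin{Thm}
For $3\nmid n$, every cell system on $\cD^{(n)}$ is equivalent to the one inherited from Theorem \ref{thm:A}.
\end{Thm}

Now let $n=3k+3$, so that $\sigma$ fixes $z=(k,k)$. Let $a$ and $b$ be the orbits of the out- and in-neighbours of $z$. The graph $\cD^{(n)}$ is the quotient of $\cA^{(n)}\setminus\{z\}$, together with three vertices $z_l$ of weight $\phi_z/3$ and edges $b\to z_l\to a$. There are two edges $\gamma,\gamma':a\to b$, lifting to the edges from $(k,k-1)$ to $(k-1,k)$ and to $(k+1,k-1)$. The third vertex of a triangle on these edges is some $z_l$, or the orbit $y$ of $(k-1,k-1)$, or (if $k>1$) the orbit $y'$ of $(k+1,k-2)$. We treat the two cells $(x,a,b)$ as one vector $\xi_x\in\mathbb C^2$.

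With unit edges and origin $z$ we have $|x-\sigma x|=\sqrt3\,|x|$. It follows that $\gamma,\gamma'$ is the only multiple edge. It also follows that a triangle of the quotient whose lift is not closed has all its vertices within $\sqrt3$ of $z$, so they are $y,a,b$ or $y',a,b$.

Put $\epsilon=e^{2\pi i/3}$. On a triangle avoiding the $z_l$, let $W$ be the cell of its lift if that is closed, and $0$ otherwise. On the others let
$$\xi_{z_l}=\sqrt{\frac{\phi_z\phi_a}{3[k+1]}}\;\Bigl(\epsilon^{l}\sqrt{[k]},\ \epsilon^{-l}\sqrt{[k+2]}\Bigr).$$
Apart from the phases, these are the cells of $\cA^{(n)}$ at $z$ divided by $\sqrt3$.

We use the standard identification of lines in $\mathbb C^2$ with unit vectors in $\mathbb R^3$, under which
$$|\langle\xi,\xi'\rangle|^2=\tfrac12\|\xi\|^2\|\xi'\|^2(1+\mathbf n\cdot\mathbf n').$$
The group $U(2)$ induces all rotations, complex conjugation induces a reflection, and orthogonal complement induces $-1$. For distinct $A,B>0$, the three lines through $(\epsilon^lA,\epsilon^{-l}B)$ are equally spaced on a circle of latitude other than the equator. So they give a basis of $\mathbb R^3$ with non-zero sum.

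\begin{Thm}\label{thm:D}
Every cell system on $\cD^{(3k+3)}$ is equivalent to exactly one of $W$ and $\overline W$.
\end{Thm}

\begin{pf}
Only simple edges enter $a$, and $T_{aa}$ is square (of size $5$, or $4$ if $k=1$), so Lemma \ref{lem:unitary} applies. Equation (\ref{I}) with $\alpha=\alpha'$ is inherited from $\cA^{(n)}$. For the pair $\gamma,\gamma'$ it holds because $\sum_l\epsilon^{2l}=0$ and $\xi_y,\xi_{y'}$ each have a zero coordinate.

If $x,x'$ are distinct orbits, then no $z_l$ is a common in- or out-neighbour, and lifting paths identifies $T_{xx'}$ with the direct sum of the three blocks $T_{x,\sigma^jx'}$ of $\cA^{(n)}$. The blocks $T_{z_ly}$ and $T_{z_ly'}$ are $1\times1$ blocks of $\cA^{(n)}$ multiplied by phases. Finally, since $(k+1)\pi/n=\pi/3$,
$$T_{z_lz_m}=\frac{\epsilon^{\pm1}[k]+\epsilon^{\mp1}[k+2]}{[k+1]}=-e^{\pm i\pi/n}\qquad(l\ne m).$$
So $W$ is a cell system.

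Now take any cell system. The triangles peel using simple edges only: $(z_l,a,b)$ through $z_l\to a$, and the others from the boundary inwards without crossing the hexagon around $z$. In this order, (\ref{I}) determines the norm of every cell. In the reverse order, the same edges allow us to change the phases of the cells independently. So the equivalence class is determined by the lines $\mathbb C\xi_x$ modulo $U(2)$.

The $1\times1$ blocks $T_{z_lx}$ determine all the products $\mathbf n_{z_l}\cdot\mathbf n_x$. As $[k]\neq[k+2]$, the $\mathbf n_{z_l}$ form a basis, so the configuration is determined up to $O(3)$. There are thus at most two classes. They are distinguished by the orientation of this basis, which is opposite for $W$ and $\overline W$.
\end{pf}

\section{$\cA^{\ast}$ and $\cD^{\ast}$ graphs}

We label the vertices of $\cA^{(n)\ast}$ by $i=1,2,\ldots,\frac{n-1}2$ for odd $n$, and by $i=\frac32,\frac52,\ldots,\frac{n-1}2$ for even $n$. In both cases $\phi_i=[2i-1]$, and $i\to j$ whenever $|i-j|\le1$, except that there is no loop at $1$. In $\cD^{(n)\ast}$ we omit the colours from the notation.

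\begin{Thm}
On both $\cA^{(n)\ast}$ and $\cD^{(n)\ast}$ there is a real cell system with
\begin{gather*}
W_{i,i,i+1}^2=\frac{[i-1][2i-1][2i+1]}{[i]},\qquad W_{i,i+1,i+1}^2=\frac{[i+1][2i-1][2i+1]}{[i]},\\
W_{i,i,i}^2=\frac{[2i-1]^2}{[i-1][i]},
\end{gather*}
in which the $W_{i,i,i}$ alternate in sign and the other cells are positive. For odd $n$ it is unique up to equivalence. For even $n$ there is exactly one other class, its image under the reflection $i\mapsto\frac n2+1-i$.
\end{Thm}

\begin{pf}
We work on $\cD^{(n)\ast}$. The pairs $\{i-1,i+1\}$ and $\{1,2\}$ are tips of rhombi. For $i>1$ the six vertices labelled $i$ or $i+1$ form an octahedron. These form a chain, with shift-invariant faces $f_k=(i+1,i+1,i+1)$. The only flaps are the triangles $(1,2,2)$, which peel. So Proposition \ref{prop:main} applies to both graphs.

The angle of $(i,i,i+1)$ at $i$ is $[i-1]/[i]$, that of $(i,i+1,i+1)$ at $i+1$ is $[i+1]/[i]$, and that of $(i,i,i)$ is $1/([i-1][i])$. This gives the rhombus rule, the edge rule between $i$ and $i+1$, and
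$$P_{i,i+1}=\bigl\langle1/[i]^2,\ [i-1][i+1]/[i]^2\bigr\rangle.$$
The edge rule between $i$ and $i$, cleared of denominators, is
$$[i]^2[2i-3]+[i-1]^2[2i+1]+[2i-1]=[2][i-1][i][2i-1],$$
where absent triangles contribute zero. Since $[2j-1]=[j]^2-[j-1]^2$, the first two terms add up to
$$([i]^2-1)^2-([i-1]^2-1)^2=[2i-1]([i]^2+[i-1]^2-2).$$
The rule now follows from $[i]^2+[i-1]^2-1=[2][i-1][i]$.

In any angle system, the triangles $(i-1,i,i)$ determine the $(i,i,i+1)$ by the rhombus rule. These determine $(i,i,i)$ and the $(i,i+1,i+1)$ by the edge rule. For odd $n$ the edge rule fixes the $(1,2,2)$, so the system is unique.

For even $n$ put $i=\frac32$ and let $h$ be the angle of $(i,i,i)$. By the edge rule, all three triangles $(i,i,i+1)$ have the same angle $g$ at $i$, where $h=[2]-g\phi_{i+1}/\phi_i$. So $g$ determines everything. One row of $P_{i,i+1}$ gives the quadratic equation $gh+g([2]-g)=1$, so there are at most two angle systems. Ours differs from its reflection, because $[i-1][i]$ is strictly increasing in $i$. Both are shift-invariant.
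\end{pf}

\section{$\cE^{(8)}$ and $\cE^{(8)\ast}$}

The graph $\cE^{(8)}$ has vertices $i_l,j_l$ for $l\in\mathbb Z_6$, of weights $1$ and $[3]$. Its edges are $i_l\to j_l$ and $j_l\to i_{l+1},j_{l-1},j_{l+2}$. It is the triple cover of $\cE^{(8)\ast}$, the shifts being $l\mapsto l\pm2$.

\begin{Thm}
Every cell system on $\cE^{(8)}$ or $\cE^{(8)\ast}$ is equivalent to the one given by
$$W_{i_l,j_l,j_{l-1}}=\sqrt{[2][3]},\qquad W_{j_{l+1},j_l,j_{l-1}}=\frac{[3]}{\sqrt{[2]}},\qquad W_{j_1,j_3,j_5}=-W_{j_2,j_4,j_6}=\sqrt{\frac{[3]^3}{[2]}}.$$
\end{Thm}

\begin{pf}
The $j_l$ form an octahedron with shift-invariant face $(j_2,j_4,j_6)$. The six triangles through the $i_l$ are flaps, and they peel. The rhombi have tips $\{i_l,j_{l+1}\}$ and $\{i_l,j_{l-2}\}$. So both parts of Lemma \ref{lem:chain} apply.

A flap has angles $[2]/[3],[2],[2]$, and the other two kinds of triangle have angles $1/[2]$ and $[3]/[2]$. The rhombus rule is immediate, and $P_{j_lj_{l+3}}$ has entries $1/[2]^2$ and $[3]/[2]^2$, as required. The edge rule reads $1/[2]+[3]/[2]=[2]$ on $j_l\to j_{l+2}$, and $[2]/[3]+2/[2]=[2]$ on $j_l\to j_{l-1}$. The latter holds because $[2][4]=[3]+[5]=2[3]$.
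\end{pf}

\section{$\cE_2^{(12)}$}\label{sec:E2}

For $n=12$ put $s=\sqrt3$, so that $[2]^2=2+s$ and $[3]=1+s$. In this case we tabulate the angles \emph{multiplied by $[2]$}. The sums in the edge rule and the products in the rhombus rule must then equal $2+s$.

The edges of $\cE_2^{(12)}$ are, for $l\in\mathbb Z_3$,
$$i\to j\to k\to i,\quad p_l\to j,q_l,q_{l-1},\quad j\to r_l,\quad q_l\to k,r_{l+1},\quad k\to p_l,\quad r_l\to p_l,p_{l-1}.$$
The weights are $\phi_i=1$, $\phi_j=\phi_k=1+s$, $\phi_{p_l}=(2+s)/s$ and $\phi_{q_l}=\phi_{r_l}=(1+s)/s$. The involution $j\leftrightarrow k$, $q_l\leftrightarrow r_{l+1}$ reverses all arrows, and we extend the following table by it.
$$\renewcommand{\arraystretch}{1.4}\begin{array}{c|c}
(i,j,k)&\bigl(\frac{1+s}2,\ 2+s,\ 2+s\bigr)\\
(p_l,j,k)&\bigl(\frac{3+s}6,\ 1,\ 1\bigr)\\
(p_l,j,r_{l+1}),\ (p_l,j,r_l)&(1\pm\tau)\bigl(\frac{2+s}2,\ \frac{3+s}2,\ \frac{1+s}2\bigr)\\
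(p_l,q_l,r_{l+1}),\ (p_l,q_{l-1},r_l)&(1\mp s\tau)\bigl(\frac{2+s}2,\ \frac{1+s}2,\ \frac{1+s}2\bigr)
\end{array}$$
The upper sign belongs to the first triangle in each row.

\begin{Thm}\label{thm:E2}
There are exactly two classes of cell systems on $\cE_2^{(12)}$. Their angles are those in the table with $\tau=\pm(3+2s)^{-1/2}$, and the cells may be taken negative on the $(p_l,q_l,r_{l+1})$ and positive elsewhere.
\end{Thm}

\begin{pf}
The rhombi have tips $\{i,p_l\}$, $\{q_l,q_{l+1}\}$ and $\{r_l,r_{l+1}\}$. The octahedra are $O_l=\{p_l,p_{l+1}\}\{j,q_l\}\{k,r_{l+1}\}$. A cycle vanishes on the flap $(i,j,k)$, and is a multiple of $\chi_{O_l}$ on the six faces through $q_l$ or $r_{l+1}$. After subtracting these multiples we are left with the triangles $(p_l,j,k)$, which peel through $p_l\to j$. So the graph is octahedral, with $f_l=(p_l,q_l,r_{l+1})$.

The edge rule fixes $(i,j,k)$, and the rhombi $\{i,p_l\}$ then fix the $(p_l,j,k)$. Since $(p_l,j,k)$ lies in $O_{l-1}$ and $O_l$, the cycles vanishing on these three faces form a space of dimension at most one. The table obeys the edge rule for every $\tau$, so it is the general solution of the conditions used so far. The remaining rhombi give $(1-\tau^2)(3+s)=4$, that is, $\tau^2=1/(3+2s)$.

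For these two values all the angles are positive. Also $3\tau^2=2s-3$ and $(1\pm\tau)(1\mp s\tau)=(s-1)(1\mp\tau)$, so that
$$P_{p_lp_{l+1}}=\langle2-s,\ s-1\rangle,\qquad P_{jq_l}=\bigl\langle\tfrac{1+\tau}2,\ \tfrac{1-\tau}2\bigr\rangle.$$
The third block of $O_l$ follows by the involution.
\end{pf}

\section{$\cE_1^{(12)}$}

This graph is the orbifold of $\cE_2^{(12)}$ by $l\mapsto l+1$. The three free orbits become vertices $p,q,r$. The fixed triangle becomes three triangles $(i_l,j_l,k_l)$, with the weights divided by $3$. The other simple edges are $p\to j_l\to r$, $q\to k_l\to p$ and $q\to r$. There are two double edges: $\alpha,\alpha':r\to p$ are the orbits of $r_1\to p_1$ and $r_2\to p_1$, and $\beta,\beta':p\to q$ are the orbits of $p_1\to q_1$ and $p_1\to q_0$. So the cells of $(p,j_l,r)$ and $(p,q,k_l)$ are vectors $\xi_l,\eta_l\in\mathbb C^2$, and those of $(p,q,r)$ form a matrix $C$, with rows $\alpha,\alpha'$ and columns $\beta,\beta'$.

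For either solution $V$ in Theorem \ref{thm:E2}, put
\begin{gather*}
W_{i_lj_lk_l}=\tfrac13V_{ijk},\qquad W_{pj_lk_l}=\tfrac1{\sqrt3}V_{p_1jk},\qquad C=\begin{pmatrix}0&V_{p_1q_0r_1}\\V_{p_1q_1r_2}&0\end{pmatrix},\\
\xi_l=\tfrac1{\sqrt3}\bigl(\epsilon^lV_{p_1jr_1},\ \epsilon^{-l}V_{p_1jr_2}\bigr),\qquad \eta_l=\tfrac1{\sqrt3}\bigl(\epsilon^lV_{p_1q_1k},\ \epsilon^{-l}V_{p_1q_0k}\bigr).
\end{gather*}

\begin{Thm}
These are two inequivalent cell systems on $\cE_1^{(12)}$, and every cell system is equivalent to one of them.
\end{Thm}

\begin{pf}
Lemma \ref{lem:unitary} applies: only simple edges enter $r$ or leave $q$, and $T_{rr}$ and $T_{qq}$ are $4\times4$. Equation (\ref{I}) for equal edges is inherited from $V$. For distinct parallel edges it holds because $\sum_l\epsilon^{2l}=0$ and $C$ is antidiagonal. The blocks $T_{i_lp}$, $T_{j_lq}$ and $T_{k_lr}$ are the blocks $T_{ip_1}$, $T_{jq_1}$ and $T_{kr_2}$ of $V$, with rows or columns multiplied by phases. The remaining blocks $T_{j_lj_m}$ and $T_{k_lk_m}$, for $l\neq m$, are scalars of squared modulus $[3](1+3\tau^2)/4=1$. So both are cell systems.

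Pass to $\mathbb R^3$ as in Section \ref{sec:D}. The lines $\mathbb C\xi_l$ give a basis whose orientation changes with the sign of $\tau$, so the two systems are inequivalent.

Now take any cell system. Equation (\ref{I}) on the simple edges fixes the norms of all the cells. The blocks $T_{j_lj_m}$ and $T_{k_lk_m}$ then show that both triples of lines, $(\xi_l)$ and $(\eta_l)$, are congruent to ours under $O(3)$. The rows of $T_{j_lq}$ are multiples of $\overline{\eta_l}$ and $C^{\ast}\xi_l$. As they are orthonormal, $C^{\ast}$ maps $\mathbb C\xi_l$ onto $\overline{\eta_l}^{\,\perp}$. The images of three distinct lines determine a linear map of $\mathbb C^2$ up to a scalar, so the two triples determine $C$ up to a scalar.

If the triples had the same orientation, $C$ would be a multiple of a unitary. This is impossible: by (\ref{I}) the matrix $CC^{\ast}+\sum_l\xi_l\xi_l^{\ast}$ is scalar, whereas $\sum_l\xi_l\xi_l^{\ast}$ is not, because the three unit vectors have non-zero sum. So the orientation of $(\xi_l)$ determines both triples up to unitaries on the double edges, and then determines every cell up to a phase. The phases are removed using the edges $j_l\to k_l$, $i_l\to j_l$, $j_l\to r$, $q\to k_l$ and $q\to r$, in that order.
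\end{pf}

\section{$\cE_5^{(12)}$}\label{sec:E5}

With the labels of \cite{EP}, the edges are
\begin{gather*}
1\to6,7,8;\quad2\to6,7,9;\quad3\to7,8,11;\quad4\to7,10;\quad5\to8,9;\\
6\to12,13;\quad7\to12,13,14,15;\quad8\to13,14,17;\quad9\to13,16;\quad10\to15;\quad11\to14;\\
12\to1,2;\quad13\to1,2,3,5;\quad14\to1,3,4;\quad15\to2,4;\quad16\to5;\quad17\to3.
\end{gather*}
The involution $\kappa$ given by $4\leftrightarrow5$ and $x\leftrightarrow x+6$ for $6\le x\le11$ reverses all arrows. The weights are $\kappa$-invariant, with
\begin{gather*}
\phi_1=2+2s,\quad\phi_2=\phi_3=\phi_8=3+s,\quad\phi_4=\phi_9=1+s,\\
\phi_6=2+s,\quad\phi_7=3+2s,\quad\phi_{10}=1,\quad\phi_{11}=s.
\end{gather*}
The table lists the triangles up to $\kappa$, with their angles multiplied by $[2]$.
$$\renewcommand{\arraystretch}{1.4}\begin{array}{c|ccc||c|ccc}
(4,10,15)&2+s&\frac{1+s}2&2+s&(1,8,14)&1+s&\frac{3+s}2&\frac{3+s}2\\
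(4,7,15)&1&\frac{3+s}2&1&(1,7,13)&s-1&\frac s2&\frac s2\\
(4,7,14)&\frac{3+s}3&2+s&1+s&(3,7,13)&2&1+s&1+s\\
(2,7,15)&1+s&2+s&\frac{3+s}3&(2,7,13)&1&\frac{1+s}2&\frac{1+s}2\\
(3,11,14)&2+s&\frac{1+s}2&2+s&(2,7,12)&1&\frac{1+s}2&\frac{3+s}6\\
(3,7,14)&1&\frac{1+s}2&1&(2,6,12)&3&\frac{3+s}2&\frac{3+s}2\\
(3,8,14)&1&1&1&(1,7,12)&1+s&\frac{3+2s}2&\frac{2+s}2\\
(1,7,14)&\frac{2s}3&\frac{1+s}2&1&(1,6,12)&s-1&\frac12&\frac12
\end{array}$$

\begin{Thm}
There is exactly one class of cell systems on $\cE_5^{(12)}$. Its angles are those in the table, and the cells may be taken negative on $(2,7,13)$ and $(3,7,13)$ and positive elsewhere.
\end{Thm}

\begin{pf}
The octahedra are $\{1,2\}\{6,7\}\{12,13\}$ and $\{1,3\}\{7,8\}\{13,14\}$, and they meet in $(1,7,13)$. Up to $\kappa$, the rhombi have tips
$$\{1,4\},\{2,4\},\{3,4\},\{7,10\},\{7,11\},\{8,11\},\{12,15\},\{13,15\},\{14,15\};\quad\{2,3\},\{12,14\}.$$
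The flaps are the first five triangles in the left column and their images. They peel through $4\to10$, $15\to4$, $14\to4$, $15\to2$ and $3\to11$. The faces $(2,7,12)$ and $(3,8,14)$ form rhombi with the flaps $(2,7,15)$ and $(3,11,14)$. So Lemma \ref{lem:chain} gives uniqueness, and it remains to check the rules.

The entries opposite each edge add up to $2+s$. Up to $\kappa$, only $7\to14$, $14\to3$, $1\to7$, $7\to13$ and $2\to7$ have more than two terms, and their sums are
$$\tfrac{3+s}3+1+\tfrac{2s}3,\quad\tfrac{1+s}2+\tfrac{1+s}2+1,\quad1+\tfrac s2+\tfrac{2+s}2,\quad(s-1)+2+1,\quad\tfrac{3+s}3+\tfrac{1+s}2+\tfrac{3+s}6.$$
The rhombus products are $(2+s)\cdot1$ for the first nine rhombi and $(1+s)\cdot\frac{1+s}2$ for the last two. Up to $\kappa$, the octahedral blocks are
\begin{gather*}
P_{1,2}=\bigl\langle\tfrac{3-s}4,\tfrac{1+s}4\bigr\rangle,\qquad P_{6,7}=\bigl\langle\tfrac{s-1}2,\tfrac{3-s}2\bigr\rangle,\\
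P_{1,3}=\bigl\langle\tfrac{3-s}2,\tfrac{s-1}2\bigr\rangle,\qquad P_{7,8}=\langle2-s,s-1\rangle.
\end{gather*}
In each case the two entries add up to $1$.
\end{pf}

The table gives $W_{1,8,14}=[4]\sqrt{[3][6]}/[2]$ and $W_{4,7,14}=W_{5,8,13}=W_{2,7,15}=W_{2,9,13}=[3]\sqrt{[4]}$. The values printed for these five cells in the arXiv version of \cite{EP} violate (\ref{I}), for instance on $8\to14$ and $14\to4$.

\section{$\cE^{(24)}$}\label{sec:E24}

We again use the labels of \cite{EP}. The graph has an automorphism $\rho$ which reverses each of the ranges $1$--$8$, $9$--$16$ and $17$--$24$. Up to $\rho$, the edges are
\begin{gather*}
1\to9;\quad2\to9,10,11;\quad3\to10,12,14;\quad4\to11,12,14;\\
9\to17,18;\quad10\to17,19;\quad11\to18,19,20,22;\quad12\to19,21;\\
17\to1,2;\quad18\to2,6;\quad19\to2,3,4,5;\quad20\to5,6.
\end{gather*}
The involution $\kappa$ given by $3\leftrightarrow6$, $4\leftrightarrow5$ and $x\leftrightarrow x+8$ for $9\le x\le16$ reverses all arrows. The weights are invariant under $\rho$ and $\kappa$, and those of $1,2,3,4,9,10,11,12$ are
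$$1,\quad[2][4],\quad\frac{[4][5]}{[2]},\quad\frac{[4][7]}{[2]},\quad[3],\quad\frac{[3][4]}{[2]},\quad[3][5],\quad[9].$$
The table lists the triangles up to these symmetries, with their angles (not rescaled).
$$\renewcommand{\arraystretch}{1.6}\begin{array}{c|ccc||c|ccc}
(1,9,17)&\frac{[2]}{[3]}&[2]&[2]&(3,14,19)&\frac1{[2]}&\frac{[3]}{[4]}&\frac{[3]}{[4]}\\
(2,9,17)&\frac{[4]}{[3]}&\frac1{[2]}&\frac1{[2]}&(3,12,21)&\frac{[5]^2}{[2][9]}&\frac{[5]}{[4]}&\frac{[5]}{[4]}\\
(2,9,18)&[2]&\frac{[3]}{[4]}&\frac{[3]}{[2]}&(4,12,19)&\frac{[3]}{[2]}&\frac{[3][9]}{[4][7]}&\frac{[3]^2[5]}{[4][7]}\\
(2,10,19)&\frac{[2]}{[3]}&\frac1{[2]}&\frac{[5]}{[4]}&(4,12,21)&\frac{[7]}{[2][9]}&\frac1{[4]}&\frac1{[4]}\\
(2,11,19)&\frac{[4]}{[5]}&\frac{[3]}{[2]}&\frac{[3]}{[2]}&(4,14,19)&\frac{[7]}{[2][3]^2}&\frac{[5]}{[3][4]}&\frac{[5]}{[3][4]}\\
(3,10,19)&\frac{[4]}{[3]}&\frac{[4]}{[5]}&[2]&(4,11,19)&\frac{[4][7]}{[3]^2[5]}&\frac{[2]}{[3]}&\frac{[2]}{[3]}\\
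(3,12,19)&\frac1{[2]}&\frac{[9]}{[4][5]}&\frac{[3]}{[4]}&(5,14,19)&\frac{[4]^2[7]}{[2][3]^2[5]}&\frac{[4]}{[3]}&\frac{[4]}{[3]}
\end{array}$$

\begin{Thm}
There is exactly one class of cell systems on $\cE^{(24)}$. Its angles are those in the table, and the cells may be taken negative on $(3,12,21)$, $(4,11,22)$ and $(6,13,20)$ and positive elsewhere.
\end{Thm}

\begin{pf}
The octahedra form the chain
$$\{3,4\}\{12,14\}\{19,21\},\qquad\{4,5\}\{11,14\}\{19,22\},\qquad\{5,6\}\{11,13\}\{20,22\}.$$
Up to symmetry, the rhombi have tips
$$\{1,2\},\{2,3\},\{10,12\},\{10,14\},\{17,18\},\{17,19\};\quad\{2,4\},\{11,12\},\{18,19\};\quad\{3,5\}.$$
The flaps are the first six triangles in the left column and their images. They peel through $1\to9$, $9\to17$, $2\to9$, $2\to10$, $2\to11$ and $3\to10$. The faces $(3,12,19)$, $(4,11,19)$ and $(6,13,22)$ form rhombi with the flaps $(3,10,19)$, $(2,11,19)$ and $(6,15,22)$. So Lemma \ref{lem:chain} gives uniqueness.

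The rhombus products for the three groups above are $[2]\cdot\frac1{[2]}$, $\frac{[3]}{[2]}\cdot\frac{[2]}{[3]}$ and $\frac{[3]}{[4]}\cdot\frac{[4]}{[3]}$. There are seventeen orbits of edges. On eleven of them the edge rule is an instance of $[x-1]+[x+1]=[2][x]$, and on $19\to3$ one also uses $[4]^2+[9]=[5]^2$. On the other five it is equivalent to the first equality in the corresponding line below.
$$\begin{array}{rlll}
11\to19:&[3]^2[6]&=2[4][7]&=2([4]+[6]+[8]+[10]),\\
19\to4:&[3]^2[9]&=[7]([4]^2-[5])&=3+3[3]+4[5]+5[7],\\
4\to12:&[3]^2[5]&=[7]([2][4]-1)&=2+2[3]+3[5]+3[7],\\
14\to19:&[3]^3[5]&=[7]([4]^2+[5])&=5+7[3]+8[5]+9[7],\\
12\to21:&[2]^2[9]&=[5]^2+[7]&=2+[3]+[5]+3[7].
\end{array}$$
In each line both sides expand to the last expression. For this use the Clebsch--Gordan rule, $[13]=[11]$, and $[8+x]=[8-x]+[x]$, which holds because $2\cos(8\pi/24)=1$.

Up to symmetry, the octahedral blocks are
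\begin{gather*}
P_{12,14}=\Bigl\langle\tfrac{[3]}{[2][4]},\tfrac{[5]}{[2][4]}\Bigr\rangle,\qquad P_{4,5}=\Bigl\langle\tfrac{[2]^2}{[3]^2},\tfrac{[5]}{[3]^2}\Bigr\rangle,\\
P_{3,4}=\Bigl\langle\tfrac{[3]^2[9]}{[4]^2[7]},\tfrac{[5]}{[4]^2}\Bigr\rangle,\qquad P_{11,14}=\Bigl\langle\tfrac{[7]}{[3]^3},\tfrac{[4]^2[7]}{[3]^3[5]}\Bigr\rangle.
\end{gather*}
The first two pairs add up to $1$ for every $n$, and the last two do so by the lines for $19\to4$ and $14\to19$. Proposition \ref{prop:main} completes the proof.
\end{pf}

\begin{thebibliography}{99}
\bibitem{BE} R. E. Behrend and D. E. Evans, Integrable lattice models for conjugate $A_n^{(1)}$, J. Phys. A \textbf{37} (2004), 2937--2947.
\bibitem{CE} D. Copeland and C. Edie-Michell, Cell systems for $\overline{\mathrm{Rep}(U_q(\mathfrak{sl}_N))}$ module categories, arXiv:2301.13172.
\bibitem{CIS} R. Coquereaux, E. Isasi and G. Schieber, Notes on TQFT wire models and coherence equations for $SU(3)$ triangular cells, SIGMA \textbf{6} (2010), 099.
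\bibitem{DZ} P. di Francesco and J.-B. Zuber, $SU(N)$ lattice integrable models associated with graphs, Nuclear Phys. B \textbf{338} (1990), 602--646.
\bibitem{EG} C. Edie-Michell and T. Gannon, Type II quantum subgroups for quantum $\mathfrak{sl}_N$. II: Classification, arXiv:2408.02794.
\bibitem{EK} D. E. Evans and Y. Kawahigashi, Orbifold subfactors from Hecke algebras, Comm. Math. Phys. \textbf{165} (1994), 445--484.
\bibitem{EP} D. E. Evans and M. Pugh, Ocneanu cells and Boltzmann weights for the $SU(3)$ $\mathcal{ADE}$ graphs, M\"unster J. Math. \textbf{2} (2009), 95--142; arXiv:0906.4307.
\bibitem{FG} P. Fendley and P. Ginsparg, Non-critical orbifolds, Nuclear Phys. B \textbf{324} (1989), 549--580.
\bibitem{G} T. Gannon, The classification of affine $SU(3)$ modular invariant partition functions, Comm. Math. Phys. \textbf{161} (1994), 233--263.
\bibitem{K} G. Kuperberg, Spiders for rank 2 Lie algebras, Comm. Math. Phys. \textbf{180} (1996), 109--151.
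\bibitem{O} A. Ocneanu, The classification of subgroups of quantum $SU(N)$, Contemp. Math. \textbf{294} (2002), 133--159.
\bibitem{W} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. \textbf{92} (1988), 349--383.
\end{thebibliography}

\end{document}
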